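\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*, noitemsep}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Constructing unimodal sequences of elementary moves without arches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two triangulations of a $3$-manifold, with equally many vertices and at least two tetrahedra each,
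can always be joined by 2-3 and 3-2 moves.
Burton and He showed that they can also be joined by a ``unimodal'' sequence:
a run of 2-3 moves followed by a run of 2-0 moves.
Their argument builds, moves and dismantles arches in the dual special spines.
We give a shorter proof that uses neither spines nor arches.
It rests on two local identities, each involving at most five tetrahedra,
and on keeping track of one face for each 2-0 move.
\end{abstract}

\paragraph{Keywords}
$3$-manifolds, triangulations, elementary moves, Pachner moves, unimodal sequences

\section{Introduction}\label{sec:intro}

One way to certify that two triangulations represent the same $3$-manifold is to
exhibit a sequence of local changes that turns one into the other.
Results of Matveev~\cite{Matveev}, Piergallini~\cite{Piergallini} and others guarantee that such certificates exist.
This paper concerns the order in which the changes can be made.

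\subsection{Elementary moves}

Four moves are relevant here; precise descriptions appear in Section~\ref{subsec:moves}.
\begin{itemize}
\item The \textbf{2-3 move} retriangulates a two-tetrahedron bipyramid using three tetrahedra.
Its inverse is the \textbf{3-2 move}.
\item The \textbf{2-0 move} flattens the ``pillow'' formed by two tetrahedra around an edge of degree two.
Its inverse is the \textbf{0-2 move}.
\end{itemize}
The classical connectivity theorem (Theorem~\ref{thm:classical}) supplies a sequence of 2-3 and 3-2 moves,
along which the number of tetrahedra may rise and fall many times.

\subsection{Unimodal sequences}

A sequence of moves is \textbf{unimodal} if every move that adds tetrahedra comes before every move that removes them.
Burton and He~\cite{BurtonHe} proved that, under the hypotheses of the classical theorem,
there is always a unimodal sequence of 2-3 and 2-0 moves.
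Our purpose is to give a simpler proof of their result (Theorem~\ref{thm:main}) in its full generality.
As in their proof, the starting point is the classical theorem; we quote no other result.

The idea is to follow a classical sequence while postponing all 2-0 moves until the end.
The difficulty is that postponed pillows can pile up on a face that we need,
and can even lie between the two tetrahedra of other pillows.
We impose just one condition on this pile:
the two tetrahedra of each postponed pillow must stay glued along one face, which we call a \emph{hinge}.
The hinge lets us push the outermost pillow aside using two 2-3 moves, whatever the rest of the pile looks like.

Our argument relates to earlier work as follows:
\begin{itemize}
\item The plan of imitating a classical sequence by 2-3 moves, and shifting the resulting obstructions by
further 2-3 moves, is due to Burton and He~\cite{BurtonHe};
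theirs is the only previous proof of Theorem~\ref{thm:main} that we know of.
Their obstructions are arches, adapted from Matveev~\cite{Matveev}.
This requires them to build arches of arbitrary length along walls in a special spine,
to describe the effect on the singular graph, and to give procedures for creating, shifting and removing an arch.
They then rewrite the tail of the sequence once for each 3-2 move.
Here, the hinge condition and Lemma~\ref{lem:clear}, which we believe are new, replace this machinery.
No removal procedure is needed, and the classical sequence is read only once.
\item Makovetskii~\cite{Makovetskii} had earlier obtained unimodal sequences in which all four moves are allowed.
Amendola~\cite[Theorem~3.1]{Amendola} extended this to triangulations with marked edges.
\item Our two local identities are essentially known.
Lemma~\ref{lem:32}, read backwards, says that a 2-3 move is a 0-2 move followed by a 3-2 move;
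compare~\cite[Section~3.1]{BurtonHe}.
Lemma~\ref{lem:slide} combines this with the familiar way of sliding a pillow past a tetrahedron by
a 2-3 move and a 3-2 move; see~\cite[Lemma~1.2.11]{Matveev}, \cite[Section~1.1]{Amendola} or~\cite[Section~4.1]{Hang}.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

\subsection{Triangulations}

We refer to the four triangles of an individual tetrahedron as its \textbf{sides}.
A \textbf{triangulation} consists of finitely many tetrahedra whose sides are glued in pairs by affine maps,
so that the result is connected and no edge is identified with itself in reverse.
A glued pair of sides is a \textbf{face}; both sides may belong to the same tetrahedron.
A vertex is \textbf{internal} if its link is a sphere, and \textbf{ideal} otherwise.
Truncating the ideal vertices (if any) leaves a compact $3$-manifold $\cM$, and we speak of a triangulation \textbf{of} $\cM$.
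This covers both triangulations of closed manifolds and ideal triangulations of bounded ones.
We regard isomorphic triangulations as equal.

We describe a few tetrahedra at a time by lettering their corners.
Two sides with the same three letters are understood to be glued, with the letters matching.
Unless we say otherwise, the remaining sides may be glued to anything, including each other;
in particular, different letters need not represent different vertices.

\subsection{Moves on triangulations}\label{subsec:moves}

A \textbf{2-3 move} can be performed on any face $abc$ that joins distinct tetrahedra $xabc$ and $yabc$.
It replaces them with $xyab$, $xybc$ and $xyac$, and keeps the gluings of the six outside sides.
It creates one new edge $xy$, and neither merges nor splits any old edges.
A \textbf{3-2 move} is the inverse operation.

A \textbf{pillow} consists of two distinct tetrahedra around an edge of degree two.
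We can letter them
\[
abcd \quad\text{and}\quad ab'cd, \qquad\text{with $bcd$ glued to $b'cd$,}
\]
so that $cd$ is the edge of degree two.
The two faces around $cd$ are the \textbf{inner faces}, and $abc$, $abd$, $ab'c$ and $ab'd$ are the \textbf{outer sides}.
By symmetry, we may choose the letters so that $acd$ is any given inner face and $abc$ is any given outer side.
Exchanging $b$ and $b'$ matches each side of one tetrahedron with its \textbf{mirror} in the other.

Call the pillow \textbf{flattenable} if $ab$ and $ab'$ are distinct edges of the triangulation,
and the triangulation has at least one further tetrahedron.\footnote{%
Burton and He also forbid gluing both $abc$ to $abd$ and $ab'c$ to $ab'd$.
This cannot happen in a connected triangulation with a further tetrahedron, so our 2-0 moves are legal in their sense.}
In this case, a \textbf{2-0 move} deletes the two tetrahedra and presses each outer side onto its mirror.
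Since outer sides may be glued to each other, we spell out the new gluings:
\begin{itemize}[leftmargin=2.5em]
\item[$(\ast)$] From a side of a surviving tetrahedron, cross its gluing.
Whenever this leads to a side of a deleted tetrahedron, \textbf{jump} to the mirror side and cross the gluing there.
On reaching a surviving tetrahedron, stop, and glue the first side to the last by the composite map.
\end{itemize}
Crossing and jumping both match sides in pairs, so this walk never repeats a side and must stop.
A 2-0 move merges the edges $ab$ and $ab'$, and merges no other edges.
It leaves every face between surviving tetrahedra unchanged.

\begin{observation}\label{obs:commute}
If a triangulation admits a 2-3 move and a 2-0 move that have no tetrahedron in common,
then both can be performed, in either order, with the same result.
\end{observation}

Indeed, the 2-0 move preserves the face needed for the 2-3 move.
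The 2-3 move preserves the pillow, merges no edges, and keeps every gluing that $(\ast)$ uses to pass through the pillow.

We finish this section by stating the classical theorem.
It is due to Matveev~\cite{Matveev} and Piergallini~\cite{Piergallini}, with extensions by
Benedetti and Petronio~\cite{BenedettiPetronio} and Amendola~\cite{Amendola}; see also~\cite{RST}.

\begin{notation}\label{notn:main}
Let $\cM$ be a compact connected $3$-manifold, none of whose boundary components is a sphere.
Let $\cT$ and $\cU$ be triangulations of $\cM$ with at least two tetrahedra each,
and with equally many internal vertices (possibly none).
\end{notation}

\begin{theorem}[Matveev, Piergallini, Benedetti--Petronio, Amendola]\label{thm:classical}
With Notation~\ref{notn:main}, some finite sequence of 2-3 and 3-2 moves turns $\cT$ into $\cU$.
\end{theorem}

\section{Unimodal sequences of 2-3 and 2-0 moves}\label{sec:unimodal}

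The rest of the paper proves the following.

\begin{theorem}[Burton and He~\cite{BurtonHe}]\label{thm:main}
With Notation~\ref{notn:main}, we can turn $\cT$ into $\cU$ by
a finite sequence of 2-3 moves followed by a finite sequence of 2-0 moves.
\end{theorem}

\subsection{Pillows and hinges}\label{subsec:pillows}

We begin with the two local identities.

\begin{lemma}\label{lem:32}
Every 3-2 move can be replaced by a 2-3 move followed by a 2-0 move.
\end{lemma}

\begin{proof}
Letter the three tetrahedra around the degree-three edge $cd$ as $xbcd$, $xacd$ and $ab'cd$, with $bcd$ glued to $b'cd$.
After a 2-3 move on $acd$, we have
\[
xbcd,\quad xb'cd,\quad xab'c,\quad xab'd.
\]
The first two of these form a pillow around $cd$.
It is flattenable, because the edge $xb'$ is new and hence distinct from $xb$.
Flattening it leaves $xab'c$ and $xab'd$, whose sides $xb'c$ and $xb'd$ take the places of $xbc$ and $xbd$.
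This is the result of the 3-2 move.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $\{abcd,\,ab'cd\}$ be a flattenable pillow, and let $\Delta=xabc$ be a third tetrahedron glued to it along $abc$.
Performing 2-3 moves on $abc$ and then on $acd$ replaces these three tetrahedra with
\[
\Delta'=xab'c,\qquad A=\{xbcd,\ xb'cd\},\qquad B=\{xabd,\ xab'd\}.
\]
We can then remove $A$, and after that $B$, by 2-0 moves whose mirrors exchange $b$ and $b'$.
The result is the same as that of flattening the original pillow, with $\Delta'$ in the role of $\Delta$.
\end{lemma}

\begin{proof}
The first 2-3 move gives $xabd$, together with the three tetrahedra $xbcd$, $xacd$ and $ab'cd$ from the previous proof.
As we saw there, the second 2-3 move makes $A$ a flattenable pillow.
Flattening $A$ puts the side $xb'c$ of $\Delta'$ in the place of $xbc$, and glues the sides $xbd$ and $xb'd$ of $B$ to each other.
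The tetrahedra of $B$ also share $xad$, so they now form a pillow around $xd$.
Its edges $ab$ and $ab'$ were distinct at the start, and the only merger since then has joined the new edge $xb'$ to $xb$.
Hence $B$ is flattenable.

Once $B$ is flattened, the net effect is that a single tetrahedron remains,
its sides take the places of $xab$, $xbc$, $xac$ and $ab'c$, and $abd$ is pressed onto $ab'd$.
Flattening the original pillow has exactly this effect too.
Thus $(\ast)$ gives the same gluings in both cases, whatever these six sides were glued to.
\end{proof}

By a \textbf{descent} from $\cV$ to $\cW$, we mean a (possibly empty) sequence of 2-0 moves that turns $\cV$ into $\cW$.
A 2-0 move creates no tetrahedra, so the tetrahedra of $\cV$ are those of $\cW$ together with one \textbf{pair} for each move.
A pair need not be a pillow in $\cV$, but it is one by the time it is removed,
and this determines its mirror sides, outer sides and inner faces.

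\begin{definition}\label{def:hinged}
A descent from $\cV$ is \textbf{hinged} if, for each pair, at least one of the two inner faces is already a face of $\cV$.
We call such a face a \textbf{hinge} of the pair.
\end{definition}

Given a descent from $\cV$ to $\cW$, we can read off the gluings of $\cW$ by applying $(\ast)$ directly in $\cV$,
treating all the pairs as deleted.
This follows by induction on the number of moves,
since undoing the first move just expands each gluing into a walk through the first pair.
Thus each face $f$ of $\cW$ corresponds to a walk in $\cV$ from one side of $f$ to the other.
The \textbf{depth} of $f$ is the number of jumps in this walk.
If the depth is zero, then $f$ is already a face of $\cV$.

\subsection{Building the unimodal sequence}\label{subsec:proof}

The next lemma lets us clear any face that we wish to use.

\begin{lemma}\label{lem:clear}
Suppose there is a hinged descent from $\cV$ to $\cW$, and let $f$ be a face of $\cW$ that joins distinct tetrahedra.
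Then some sequence of 2-3 moves turns $\cV$ into a triangulation that has a hinged descent to $\cW$ in which $f$ has depth zero.
\end{lemma}

\begin{proof}
It suffices to show that a positive depth can be lowered by one.
Write the descent as $\cV=\cV_0,\cV_1,\ldots,\cV_n=\cW$, and let $\Delta$ be one of the two tetrahedra of $\cW$ that meet along $f$.
The walk for $f$ begins by crossing from $\Delta$ into some pair $P$; say $P$ is removed by the move from $\cV_{i-1}$ to $\cV_i$.
The face just crossed and the hinge of $P$ are both faces of $\cV$, and both persist in $\cV_{i-1}$, where $P$ is a flattenable pillow.
We may therefore write $\Delta=xabc$ and $P=\{abcd,\,ab'cd\}$, with hinge $acd$.

Let $\cV'$ be obtained from $\cV$ by 2-3 moves on $abc$ and then on $acd$.
These replace $\Delta$ and $P$ with $\Delta'$, $A$ and $B$, as listed in Lemma~\ref{lem:slide}.
We check three things.
\begin{itemize}[itemsep=3pt]
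\item \emph{There is a descent from $\cV'$ to $\cW$.}
The first $i-1$ moves of the old descent remove neither $\Delta$ nor $P$.
By Observation~\ref{obs:commute}, we can perform them on $\cV'$, and the result is $\cV_{i-1}$ with the same two 2-3 moves applied.
By Lemma~\ref{lem:slide}, flattening $A$ and $B$ now gives $\cV_i$.
From there we follow the old descent.
\item \emph{This descent is hinged.}
The pairs $A$ and $B$ have hinges $xcd$ and $xad$, respectively, and the other pairs keep their old hinges.
\item \emph{The depth of $f$ has dropped by one.}
The old walk leaves $\Delta$, jumps from $abc$ to $ab'c$, and never returns to $\Delta$, because $f$ joins distinct tetrahedra.
It cannot reach the hinge $acd$, whose two sides are both glued and mirrored to each other.
Any later jump in $P$ is therefore between $abd$ and $ab'd$, or between $bcd$ and $b'cd$.
These are still mirror sides in $\cV'$, where they belong to $B$ and $A$.
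The new walk starts at the side $ab'c$ of $\Delta'$, so it is the old walk with the first crossing and the first jump omitted.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:classical} and Lemma~\ref{lem:32}, there is a sequence $\cT=\cU_0,\cU_1,\ldots,\cU_m=\cU$
in which each step is a 2-3 move or a 2-0 move.
We show by induction on $j$ that some triangulation $\cV$, obtained from $\cT$ by 2-3 moves, has a hinged descent to $\cU_j$.
The case $j=m$ gives the theorem.
For $j=0$, take $\cV=\cT$ and the empty descent.

Suppose we have such a $\cV$ for some $j<m$, and consider the move from $\cU_j$ to $\cU_{j+1}$.
If it is a 2-3 move, let $f$ be the face on which it is performed; if it is a 2-0 move, let $f$ be an inner face of its pillow.
Either way $f$ joins distinct tetrahedra, so by Lemma~\ref{lem:clear} we may assume that $f$ is a face of $\cV$.
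\begin{itemize}[itemsep=3pt]
\item For a 2-0 move, append the move to the descent. The new pair has hinge $f$.
\item For a 2-3 move, perform the move on $f$ in $\cV$.
It involves no paired tetrahedra, so it preserves every hinge.
By Observation~\ref{obs:commute}, the same 2-0 moves as before now lead to $\cU_{j+1}$.
\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The proof also bounds the length of the unimodal sequence.
A walk jumps only between outer sides and never repeats a side, so in a descent with $n$ moves every face has depth at most $2n$.
Lowering the depth by one adds one move to the descent, so each step of the induction takes $n$ to at most $3n+1$.
If Theorem~\ref{thm:classical} supplies $\ell$ moves, then $m\leqslant 2\ell$, and the final descent has at most $(9^\ell-1)/2$ moves.
Counting tetrahedra then shows that there are fewer than $9^\ell+\ell$ moves of type 2-3.
\end{remark}

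Burton and He also conjecture that Theorem~\ref{thm:main} holds with 3-2 moves in place of 2-0 moves.
Our argument does not settle this, since it relies on the fact that a 2-0 move creates no tetrahedra.

\begin{thebibliography}{9}

\bibitem{Amendola}
G.~Amendola, \emph{A calculus for ideal triangulations of three-manifolds with embedded arcs},
Math. Nachr. \textbf{278} (2005); arXiv:math/0301219.

\bibitem{BenedettiPetronio}
R.~Benedetti and C.~Petronio, \emph{A finite graphic calculus for $3$-manifolds},
Manuscripta Math. \textbf{88} (1995).

\bibitem{BurtonHe}
B.~A. Burton and A.~He, \emph{Connecting $3$-manifold triangulations with unimodal sequences of elementary moves},
arXiv:2012.02398.

\bibitem{Hang}
H.~Hang, \emph{Isolated triangulations in the semi-angle Pachner graph}, arXiv:2612.49272.

\bibitem{Makovetskii}
A.~Yu. Makovetskii, \emph{Transformations of special spines and special polyhedra},
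Math. Notes \textbf{65} (1999).

\bibitem{Matveev}
S.~Matveev, \emph{Algorithmic Topology and Classification of $3$-Manifolds}, second edition, Springer, 2007.

\bibitem{Piergallini}
R.~Piergallini, \emph{Standard moves for standard polyhedra and spines},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{18} (1988).

\bibitem{RST}
J.~H. Rubinstein, H.~Segerman and S.~Tillmann, \emph{Traversing three-manifold triangulations and spines},
Enseign. Math. \textbf{65} (2019); arXiv:1812.02806.

\end{thebibliography}

\end{document}
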